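# The strata of the single blow-up set: an exact characterization and a Whitney theorem for tangent measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Masi proved that the points where a signed Radon measure on $\mathbb R^n$ has a unique blow-up with $k$-dimensional invariant subspace lie on countably many Lipschitz $k$-graphs, and that this subspace is the approximate tangent plane almost everywhere. We replace uniqueness by a weaker transversality condition, and we prove tangency at every point, on closed pieces. We then show that the stronger conclusion, together with two Borel conditions, characterizes these strata and their plane fields. For positive measures we characterize the entire field of unique blow-ups.

## 1. Introduction

### Setting

Let $B(x,r)$ be the open ball, $B_r=B(0,r)$, and $\chi(y)=(1-|y|)_+$. We write $\sigma(\varphi)=\int\varphi\,d\sigma$. Convergence of measures is weak\*, in duality with $C_c$. For a signed Radon measure $\sigma$ on $\mathbb R^n$ put
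$$\sigma^{x,r}(A)=\sigma(x+rA),\qquad \sigma_{x,r}=\frac{\sigma^{x,r}}{|\sigma^{x,r}|(\chi)}.$$
The second measure is defined when $|\sigma|(B(x,r))>0$. The *spine* $D(\sigma)$ is the largest linear subspace whose translations preserve $\sigma$.

Let $\mu$ be a signed Radon measure and $x\in\operatorname{spt}\mu$. The set $T_x$ of *blow-ups* consists of all limits of $\mu_{x,r_j}$ with $r_j\to0$. The point $x$ is *doubling* if
$$\limsup_{r\to0}\frac{|\mu|(B(x,2r))}{|\mu|(B(x,r))}<\infty .$$
It is *tame* if it is doubling and $0\notin T_x$. For positive $\mu$, every doubling point is tame.

The *single blow-up set* $S_\mu$ consists of the doubling points at which either $T_x=\{0\}$ or $T_x\subset\mathbb R\nu\setminus\{0\}$ for some $\nu$. At such points $D_x$ denotes the common spine of the blow-ups, and
$$S^k_\mu=\{x\in S_\mu:\dim D_x=k\}.$$

This agrees with the definition in [DM]. There one normalizes by $|\mu|(B(x,r))$ and requires every sequence of rescalings with radii tending to $0$ to have a convergent subsequence. By uniform boundedness this requirement means that $x$ is doubling, and then the two normalizing factors are comparable.

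We use one fact from [DM, Lemma 3.2]: a nonzero unique blow-up $\nu$ is homogeneous, meaning that $\nu^{0,t}=t^\alpha\nu$ for all $t>0$ and some $\alpha\ge0$. We call a positive homogeneous measure with $\nu(\chi)=1$ *conical*. For positive $\mu$, a point $x$ lies in $S_\mu$ exactly when $\mu_{x,r}$ converges as $r\to0$, and the limit is then conical.

For $x\in F\subset\mathbb R^n$, the tangent cone $\operatorname{Tan}(F,x)$ is the set of limits of $(z_j-x)/r_j$ with $z_j\in F$ and $r_j\to0^+$.

### Previous results

Mattila [M] proved that unique tangent measures, in the sense of Preiss [P], are flat almost everywhere. Del Nin [DN] proved that the points where an $L^1_{\rm loc}$ function has a nonconstant blow-up lie on countably many Lipschitz hypersurfaces. Di Marco [Di] recently proved the analogue for jump sets in Carnot–Carathéodory spaces. The strongest result I know on the sets $S^k_\mu$ is the following.

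**Theorem** (De Masi [DM, Theorem 1.1]). *The set $S^k_\mu$ is contained in countably many Lipschitz $k$-graphs. Its approximate tangent plane is $D_x$ at $\mathcal H^k$-almost every $x\in S^k_\mu$.*

O'Neil [O] and Sahlsten [S] produced measures that have every nonzero measure as a tangent almost everywhere. I know of no earlier characterization of the sets $S_\mu^k$ or of the possible fields of unique blow-ups.

### New results

The first theorem weakens De Masi's hypothesis and strengthens his conclusion. For a tame point $x$ let
$$\Gamma_x=\{v\in\mathbb R^n:\ \nu^{v,1}\in\mathbb R\sigma\text{ for some }\nu,\sigma\in T_x\}.$$
Let $R^k_\mu$ be the set of tame points $x$ such that $\Gamma_x\cap W=\{0\}$ for some $(n-k)$-dimensional subspace $W$.

**Theorem A.** *Let $\mu$ be a signed Radon measure on $\mathbb R^n$ and $0\le k\le n$.*

1. *The set $R^k_\mu$ is a countable union of compact sets $F_i$, each contained in a Lipschitz $k$-graph.*
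2. *The $F_i$ can be chosen so that $\operatorname{Tan}(F_i,x)\subset D$ whenever $x\in F_i$ and all blow-ups at $x$ are invariant under the $k$-plane $D$.*
3. *Suppose that $x$ is tame and that each $\nu\in T_x$ satisfies $\nu^{0,t}\in\mathbb R\nu$ for some $t=t(\nu)\in(0,1)$. Then $\Gamma_x=\bigcup_{\nu\in T_x}D(\nu)$.*

*In particular, for $k<n$ we have $S^k_\mu\subset\bigcup_iF_i$, and $\operatorname{Tan}(F_i,x)\subset D_x$ for every $i$ and every $x\in S^k_\mu\cap F_i$.*

De Masi's theorem follows, because approximate tangent planes of $F_i$ lie in its tangent cones.

Theorem A also applies where blow-ups are neither unique nor homogeneous. For example, let $\mu=(2+\sin\log|y'|)\,dy'\,dy''$ on $\mathbb R^{n-k}\times\mathbb R^k$. Then all three parts apply on $\{y'=0\}$.

The second theorem shows that nothing more can be said about the pair $(S^k_\mu,D)$. A map on $E\subset\mathbb R^n$ is *of the first class* if preimages of open sets are relatively $F_\sigma$ in $E$.

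**Theorem B.** *Let $E\subset\mathbb R^n$ and $0\le k\le n$, and let $x\mapsto V_x$ be a field of $k$-dimensional subspaces on $E$. The following are equivalent.*

1. *There is a signed Radon measure $\mu$ with $S^k_\mu=E$ and $D_x=V_x$ on $E$.*
2. *The set $E$ is $F_{\sigma\delta}$, the map $V$ is of the first class, and $E$ is covered by countably many closed sets $F_i$ with $\operatorname{Tan}(F_i,x)\subset V_x$ for all $x\in E\cap F_i$.*
3. *There is a probability measure $\mu$ with $S_\mu=E$ whose blow-up at each $x\in E$ is a multiple of $\mathcal H^k\llcorner V_x$.*

The third theorem treats all strata at once and prescribes the blow-ups themselves. It concerns positive measures only. Fix a metric $d$ inducing the weak\* topology on positive Radon measures.

**Theorem C.** *Let $(\nu_x)_{x\in E}$ be conical measures indexed by a set $E\subset\mathbb R^n$. There is a positive Radon measure $\mu$ with*
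$$S_\mu=E\qquad\text{and}\qquad\lim_{r\to0}\mu_{x,r}=\nu_x\quad\text{for every }x\in E$$
*if and only if $E$ is $F_{\sigma\delta}$ and the following condition holds.*

> **(W)** For every $\varepsilon>0$, the set $E$ is covered by countably many closed sets $F$ such that, for all $x,y\in E\cap F$ and all $v\in\operatorname{Tan}(F,x)$,
> $$v\in\operatorname{spt}\nu_x\qquad\text{and}\qquad d\big((\nu_x)_{v,1},\nu_y\big)\le\varepsilon .$$

*In that case $\mu$ can be chosen to be a probability measure.*

For instance, arbitrary conical blow-ups can be prescribed on any countable set, with no other point of unique blow-up. Also, every $F_{\sigma\delta}$ set is the single blow-up set of some measure.

The tangency in Theorem A excludes sets that the earlier theorems allow.

**Corollary D.** *Let $n\ge2$ and $\varepsilon>0$. There is a compact set of Hausdorff dimension $0$, contained in the graph of a $2\varepsilon$-Lipschitz map $\mathbb R\to\mathbb R^{n-1}$, that cannot be covered by countably many sets $S^{k_m}_{\mu_m}$ with $k_m<n$. In particular, it lies in the jump set of no $L^1_{\rm loc}$ function.*

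The decomposition into pieces with uniform blow-up behaviour follows [DN, DM]. The main work is the construction in Theorem C, which occupies Sections 4–6. It uses a Whitney-type partition of unity and Doeblin's contraction argument for Markov chains. The first-class condition parallels the extension theorem of Aversa, Laczkovich and Preiss [ALP] for differentiable functions.

## 2. Proof of Theorem A and Corollary D

Multiplying $\mu$ by a positive continuous function changes neither its doubling points nor its blow-ups there. So in Sections 2 and 3 we assume that $|\mu|$ is finite.

For $M\in\mathbb N$, the set
$$X_M=\{\nu:\ |\nu|(B_R)\le MR^M\text{ for all }R\ge1\}$$
is compact and metrizable. A point $x\in\operatorname{spt}\mu$ is doubling if and only if, for some $M$, we have $\mu_{x,r}\in X_M$ for all $r\le1$.

We will use the following closedness property. If $\nu_i\to\nu$ and $\sigma_i\to\sigma\ne0$ in $X_M$, and $v_i\to v$, then
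$$\nu_i^{v_i,1}\in\mathbb R\sigma_i\ \text{ for all }i\quad\Longrightarrow\quad\nu^{v,1}\in\mathbb R\sigma. \tag{2.1}$$
Indeed, $\nu_i^{v_i,1}\to\nu^{v,1}$, and the proportionality constants converge because $\sigma\neq0$.

Fix a countable base of each $X_M$. Let $\mathcal K$ consist of those closures of finite unions of basic sets of some $X_M$ that do not contain $0$. This family is countable. For $K\in\mathcal K$ and $l\in\mathbb N$ define
$$F(K,l)=\{y\in\operatorname{spt}\mu:\ \mu_{y,r}\in K\text{ for all }r\le1/l\},$$
$$\Gamma(K)=\{v:\ \nu^{v,1}\in\mathbb R\sigma\text{ for some }\nu,\sigma\in K\}.$$
The first set is closed because $y\mapsto\mu_{y,r}$ is continuous. The second is closed by (2.1). Every $y\in F(K,l)$ is tame, with $T_y\subset K$ and $\Gamma_y\subset\Gamma(K)$.

If $x$ is tame, choose $M$ as above. Then choose neighbourhoods $K_i\in\mathcal K$ of the compact set $T_x$ in $X_M$, with $K_i$ inside the $1/i$-neighbourhood of $T_x$. We say that these sets *shrink to $T_x$*. By compactness, $x\in F(K_i,l_i)$ for suitable $l_i$. By (2.1),
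$$\text{every limit point of a sequence }v_i\in\Gamma(K_i)\text{ lies in }\Gamma_x. \tag{2.2}$$

**Lemma 2.1.** *Let $x\in F=F(K,l)$.*

*(a) If $z\in F$ and $r\le1/l$, then $(z-x)/r\in\Gamma(K)$.*

*(b) If $v\in\operatorname{Tan}(F,x)$, then $\nu^{v,1}\in\mathbb R\sigma$ for some $\nu\in T_x$ and some $\sigma\in K$ that is a limit of measures $\mu_{z,r}$.*

*Proof.* Part (a) follows from the identity $(\mu^{x,r})^{(z-x)/r,1}=\mu^{z,r}$. For (b), let $(z_j-x)/r_j\to v$ with $z_j\in F$ and $r_j\to0$. Pass to a subsequence along which $\mu_{x,r_j}$ and $\mu_{z_j,r_j}$ converge in $K$, and apply the same identity and (2.1). ∎

**Proof of Theorem A.** *Part 1.* At a tame point, every dilate of a blow-up is a positive multiple of a blow-up. Since $(\nu^{0,t})^{v/t,1}=(\nu^{v,1})^{0,t}$, the set $\Gamma_x$ is a cone.

Call $K\in\mathcal K$ *good* if there is an $(n-k)$-plane $W$ none of whose unit vectors lies in $\Gamma(K)$. If $K$ is good, then $F(K,l)\subset R^k_\mu$. Conversely, by (2.2), each point of $R^k_\mu$ lies in some $F(K,l)$ with $K$ good.

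Split each such $F(K,l)$ into countably many compact sets of diameter at most $1/l$. These are the sets $F_i$. By Lemma 2.1(a), the unit secant vectors of $F_i$ lie in the compact set $\Gamma(K)\cap\partial B_1$, which misses $W$. So the orthogonal projection to $W^\perp$ is bi-Lipschitz on $F_i$. Hence $F_i$ lies in a Lipschitz graph over $W^\perp$.

*Part 2.* Let $x\in F_i\subset F(K,l)$, with $W$ as above, and suppose that all blow-ups at $x$ are $D$-invariant. Then $D\subset\Gamma(K)$, so $\mathbb R^n=D\oplus W$.

Suppose $v\in\operatorname{Tan}(F_i,x)\setminus D$. After scaling, $v=u+w$ with $u\in D$, $w\in W$ and $|w|=1$. Take $\nu,\sigma$ from Lemma 2.1(b). Then $\nu^{w,1}=\nu^{v,1}\in\mathbb R\sigma$. So $w\in\Gamma(K)$, a contradiction.

*Part 3.* Clearly $D(\nu)\subset\Gamma_x$ for $\nu\in T_x$. Conversely, let $\nu^{v,1}\in\mathbb R\sigma$ with $\nu,\sigma\in T_x$. Then there are $a,b\in(0,1)$ such that the homotheties $f(y)=ay$ and $g(y)=v+b(y-v)$ both push $\nu$ to a nonzero multiple of itself.

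Their commutator $fgf^{-1}g^{-1}$ therefore preserves $\nu$. It is the translation by $cv$, where $c=(a-1)(1-b)\ne0$. Conjugating by $f^m$ shows that translation by $a^mcv$ preserves $\nu$ for every $m$. The translations preserving $\nu$ form a closed group, so $\mathbb Rv\subset D(\nu)$.

Finally, a nonzero unique blow-up is homogeneous, so Part 3 gives $\Gamma_x=D_x$. This proves the last assertion. ∎

**Proof of Corollary D.** Let $u_j$ run periodically through the basis $e_1,\ e_1+\varepsilon e_2,\dots,\ e_1+\varepsilon e_n$. Put
$$Q=\Big\{\sum_{j\ge1}\xi_j10^{-j^2}u_j:\ \xi_j\in\{0,1\}\Big\}.$$
This set is compact and has dimension $0$. Comparing two points at their first different digit shows that it lies on a $2\varepsilon$-Lipschitz graph over $\mathbb Re_1$. Changing single digits shows that $\operatorname{Tan}(Q',x)$ spans $\mathbb R^n$ whenever $Q'$ is relatively open in $Q$ and $x\in Q'$.

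Suppose $Q$ is covered as in the statement, and apply Theorem A to each $\mu_m$. By Baire's theorem, one of the sets $Q\cap S^{k_m}_{\mu_m}\cap F_i$ is dense in some nonempty relatively open $Q'\subset Q$. Since $F_i$ is closed, $Q'\subset F_i$. At a point $x\in Q'\cap S^{k_m}_{\mu_m}$ we get $\operatorname{Tan}(Q',x)\subset D_x\ne\mathbb R^n$, a contradiction.

The last claim holds because the jump set of $u$ is contained in $S^{n-1}_{u\mathcal L^n}$. ∎

## 3. Necessity, and the reduction of Theorem B to Theorem C

**Lemma 3.1.** *For every signed Radon measure $\mu$, the sets $S_\mu$ and $S^k_\mu$ are $F_{\sigma\delta}$.*

*Proof.* Let $(\varphi_p)$ be a countable family in $C_c(\mathbb R^n)$ that separates measures. Let $\Lambda_0$ be the set of $x\in\operatorname{spt}\mu$ where $\mu_{x,r}(\varphi_p)\to0$ for all $p$. Let $\Lambda$ be the set where, for all $p,q$,
$$\mu_{x,r}(\varphi_p)\mu_{x,s}(\varphi_q)-\mu_{x,r}(\varphi_q)\mu_{x,s}(\varphi_p)\to0\qquad\text{as }r,s\to0.$$
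Both sets are $F_{\sigma\delta}$, by continuity in $x$.

The set $\Delta$ of doubling points is $F_\sigma$, and so is each $R^k_\mu$. Put $R^{-1}_\mu=\emptyset$. Since $R^n_\mu$ is the set of all tame points,
$$S_\mu=(R^n_\mu\cap\Lambda)\cup(\Delta\cap\Lambda_0).$$
Moreover, $S^n_\mu=S_\mu\setminus R^{n-1}_\mu$, and $S^k_\mu=(S_\mu\cap R^k_\mu)\setminus R^{k-1}_\mu$ for $k<n$. ∎

**Theorem B, (1)⇒(2).** Lemma 3.1 gives the Borel class of $E$. The other two conditions are trivial for $k=n$, so let $k<n$. Theorem A gives the sets $F_i$.

Let $U$ be open in the Grassmannian, and let $x\in S^k_\mu$ satisfy $D_x\in U$. Take $K_i$ shrinking to $T_x$. By (2.2) and $\Gamma_x=D_x$, for large $i$ every $k$-plane contained in $\Gamma(K_i)$ belongs to $U$. Thus
$$x\in S^k_\mu\cap F(K_i,l_i)\subset D^{-1}(U).$$
There are only countably many sets $F(K,l)$, so $D^{-1}(U)$ is relatively $F_\sigma$. ∎

**Necessity in Theorem C.** The set $E$ is $F_{\sigma\delta}$ by Lemma 3.1. Given $\varepsilon$, consider those sets $F=F(K,l)$ for which the positive measures in $K$ form a set of $d$-diameter at most $\varepsilon$. They cover $E$, since $T_x=\{\nu_x\}$ on $E$.

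Let $x,y\in E\cap F$ and $v\in\operatorname{Tan}(F,x)$. By Lemma 2.1(b), the nonzero measure $\nu_x^{v,1}$ is a multiple of some $\sigma\in K$ with $\sigma\ge0$ and $\sigma(\chi)=1$. Hence $\nu_x(B(v,1))>0$, and $(\nu_x)_{v,1}=\sigma$ is within $\varepsilon$ of $\nu_y\in K$.

The same applies to $tv$ for every $t>0$. By homogeneity $\nu_x(B(v,1/t))>0$ for all $t$, so $v\in\operatorname{spt}\nu_x$. ∎

**Theorem B, (2)⇒(3), assuming Theorem C.** Let $\nu_x$ be the conical multiple of $\mathcal H^k\llcorner V_x$. It depends continuously on $V_x$. Given $\varepsilon$, cover the Grassmannian by finitely many open sets on each of which this measure varies by at most $\varepsilon$.

Since $V$ is of the first class, $E$ is then covered by countably many closed sets $C_l$ with $d(\nu_x,\nu_y)\le\varepsilon$ for $x,y\in E\cap C_l$. The sets $F_i\cap C_l$ satisfy (W), because $(\nu_x)_{v,1}=\nu_x$ for $v\in V_x=\operatorname{spt}\nu_x$. ∎

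The implication (3)⇒(1) is trivial. It remains to prove sufficiency in Theorem C. **From now on, $E$ is $F_{\sigma\delta}$ and $(\nu_x)$ satisfies (W).**

## 4. Preparations for the construction

### Moving mass

Two finite positive measures are *$\rho$-close* if they are the marginals of a positive measure on $\{(y,y'):|y-y'|\le\rho\}$. We use two standard facts.

* If $\sigma_j$ and $\sigma_{j+1}$ are $\rho_j$-close and $\sum\rho_j<\infty$, then $\sigma_j$ converges to a measure of the same mass that is $\sum_{i\ge j}\rho_i$-close to $\sigma_j$. This follows by gluing the couplings.
* If $\sigma_j\to\sigma$ and $\sigma_j'$ is $o(1)$-close to $\sigma_j$, then $\sigma'_j\to\sigma$. This follows from the uniform continuity of test functions.

### Encoding the set $E$

The following lemma goes back to Hahn and Sierpiński.

**Lemma 4.1.** *There are $j$-Lipschitz functions $a_j:\mathbb R^n\to[0,\frac12]$ with $E=\{x:a_j(x)\to0\}$.*

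*Proof.* Write $E=\bigcap_{m\ge1}\bigcup_iC_{m,i}$, with $C_{m,i}$ closed and increasing in $i$. For $q\ge0$, let $\beta_q:\mathbb R\to[0,1]$ be Lipschitz, equal to $1$ on $[2^{-q-1},2^{-q}]$, and supported in $[2^{-q-2},2^{-q+1}]$. Consider the functions
$$2^{-m}\beta_q\big(\min\{1,\operatorname{dist}(x,C_{m,i})\}\big).$$
If $x\in E$, then for each $m$ only finitely many of them are nonzero at $x$. If $x\notin E$, then for some $m$ infinitely many equal $2^{-m}$ at $x$. Enumerate them, inserting zero functions to meet the Lipschitz bounds. ∎

### Choosing local models

Let $P_y(A)=\nu_y(A-y)$ be the prescribed measure with its vertex moved to $y$. We now choose one of these models at each relevant location and scale.

Let $(F^m_i)_{i\ge1}$ be a cover given by (W) for $\varepsilon=1/m$. For $y\in E$, let $i_m(y)$ be the least $i$ with $y\in F^m_i$, and let $F^m(y)$ be that set.

Choose $\delta_1(y)\ge\delta_2(y)\ge\dots>0$, with $\delta_m(y)\le m^{-2}$, so that the following hold for $0<s\le\delta_m(y)$.

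**(i)** The ball $\overline B(y,2\sqrt s)$ misses $F^m_i$ for all $i<i_m(y)$.

**(ii)** If $l\le m$, $x\in F^l(y)$ and $|x-y|\le2ms$, then $(P_y)_{x,s}$ is defined. Moreover, it is within $1/m$ of $(\nu_y)_{v,1}$ for some $v\in\operatorname{Tan}(F^l(y),y)$.

Condition (i) holds for small $s$ because the sets $F_i^m$ are closed. For (ii), note that $(P_y)_{x,s}=(\nu_y)_{(x-y)/s,1}$. As $s\to0$, every limit point of the bounded vectors $(x-y)/s$ lies in $\operatorname{Tan}(F^l(y),y)\subset\operatorname{spt}\nu_y$. Near such a point the map $v\mapsto(\nu_y)_{v,1}$ is defined and continuous. So (ii) holds for small $s$ by compactness.

Applying (i) at both of two points $x,y\in E$ gives
$$s\le\min\{\delta_l(x),\delta_l(y)\}\ \text{ and }\ |x-y|\le2\sqrt s\quad\Longrightarrow\quad F^l(x)=F^l(y). \tag{4.1}$$

Let $z\in E$ and $s\le\delta_1(z)$. Let $m(z,s)$ be the largest $m$ for which some $y\in E$ satisfies
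$$s\le\delta_m(y)\quad\text{and}\quad|y-z|\le ms.$$
It exists because $m=1$, $y=z$ qualifies, while necessarily $m\le s^{-1/2}$. Choose such a $y$ for $m=m(z,s)$ and put $P(z,s)=P_y$.

**Lemma 4.2.** *Let $x,z_j\in E$ and $s_j\to0$, with $s_j\le\delta_1(z_j)$ and $(z_j-x)/s_j\to v$. Then $v\in\operatorname{spt}\nu_x$ and $P(z_j,s_j)_{x,s_j}\to\nu_x$.*

*Proof.* By (4.1), $z_j\in F^1(x)$ for large $j$. Hence $v\in\operatorname{Tan}(F^1(x),x)\subset\operatorname{spt}\nu_x$.

Write $m_j=m(z_j,s_j)$ and $P(z_j,s_j)=P_{y_j}$. For each fixed $m>|v|$, the point $x$ eventually qualifies in the definition of $m(z_j,s_j)$. So $m_j\to\infty$, and for large $j$,
$$|y_j-x|\le2m_js_j\le2\sqrt{s_j}.$$
Fix $l$. By (4.1), $F^l(y_j)=F^l(x)$ for large $j$. Now (ii) at $y_j$, followed by (W) for the pair $(y_j,x)$, gives
$$d\big((P_{y_j})_{x,s_j},\nu_x\big)\le\frac1{m_j}+\frac1l.$$
Since $l$ is arbitrary, the lemma follows. ∎

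## 5. Gluing the models

**Proposition 5.1.** *There is a probability measure $\mu$ such that $\mu_{x,r}\to\nu_x$ for every $x\in E$, and such that $\mu_{x,r}$ does not converge to the Dirac mass $\delta_0$ at any $x\in\operatorname{spt}\mu\setminus E$.*

The models are determined only up to constant factors, so they cannot simply be added. Instead, at each scale we redistribute the existing mass according to the local models.

### Construction

Put $\theta=1/100$, $s_j=\theta^j$ and $N=7^n$. Let $A_j=\{z\in E:s_j\le\delta_1(z)\}$, and let $Z_j$ be a maximal $s_j$-separated subset of $A_j$. With $\eta(y)=\min\{1,(3-|y|)_+\}$, define for $z\in Z_j$
$$\psi_{j,z}(y)=\frac{\eta((y-z)/s_j)}{\max\big\{1,\ \sum_{z'\in Z_j}\eta((y-z')/s_j)\big\}}. \tag{5.1}$$
At most $N$ terms of the sum are nonzero at any point. Hence $\sum_z\psi_{j,z}\le1$ everywhere. On $\overline B(z,2s_j)$ we have $\sum_{z'}\psi_{j,z'}=1$ and $\psi_{j,z}\ge1/N$.

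Let $\pi_{j,z}$ be the probability measure proportional to $\psi_{j,z}P(z,s_j)$. If this product is zero, use the Dirac mass at $z$. Define
$$H_j\sigma=\Big(1-\sum_z\psi_{j,z}\Big)\sigma+\sum_z\sigma(\psi_{j,z})\,\pi_{j,z}.$$
Let $L_j\sigma$ be the sum of $(1-a_j)\sigma$ and the translate of $a_j\sigma$ by $s_je_1$. Finally put
$$M_j\sigma=L_j\big((1-2^{-j})H_j\sigma+2^{-j}\sigma\big).$$
The operator $M_j$ is linear, positive and mass preserving. It moves mass by at most $7s_j$, and $M_j\sigma\ge2^{-j-1}\sigma$ for $\sigma\geq0$.

Let $\mu_1$ be the standard Gaussian measure and $\mu_{j+1}=M_j\mu_j$. Each $\mu_j$ has full support. All the steps from $j$ onward together move mass by less than $8s_j$. So $\mu_j$ converges to a probability measure $\mu=\mu_\infty$ that is $8s_j$-close to $\mu_j$.

### Blow-ups on $E$

Fix $x\in E$ and translate so that $x=0$. Write $\nu=\nu_x$, with exponent $\alpha$. Then $\nu(B_r)=r^\alpha\nu(B_1)$, and spheres centred at $0$ are $\nu$-null. Put $\kappa=1-1/N$.

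**Lemma 5.2.** *There are $c,C>0$, depending only on $n$ and $\nu$, with the following property. Let $j\to\infty$ along any sequence, and let $\omega_j$ be probability measures on $B_{10s_j}$. Put*
$$\omega_j[0]=\omega_j,\qquad\omega_j[t+1]=M_{j+t}\,\omega_j[t],\qquad\omega_j[\infty]=\lim_t\omega_j[t].$$
*Then, along a subsequence, $\omega_j[t]^{0,s_j}\to\sigma_t$ for all $t\in\{0,1,\dots,\infty\}$. Moreover, for each finite $t\ge1$ there are numbers $p_t,q_t$ with*
$$c\,\sigma_0(\overline B_1)\le p_t\le q_t\le p_t+C\kappa^t$$
*such that*
$$p_t\nu\le\sigma_{t'}\le q_t\nu\quad\text{on }B_{20\theta^t}\qquad\text{for all }t\le t'\le\infty .$$

*Proof.* **Step 1: the limiting operators.** The measures $\omega_j[t]^{0,s_j}$ are probability measures on $\overline B_{18}$. By a diagonal argument we may assume that they converge for each $t\le\infty$. Since $\sigma_\infty$ is $8\theta^t$-close to $\sigma_t$, we have $\sigma_t\to\sigma_\infty$.

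We may also assume that, for each finite $t$, the $\theta^t$-separated sets $Z_{j+t}/s_j$ converge locally to a set $\widehat Z_t$. Let $\widehat\psi_{t,v}$, for $v\in\widehat Z_t$, be given by (5.1) for this set and the scale $\theta^t$.

Suppose $z_j\in Z_{j+t}$ and $z_j/s_j\to v$. Then $\psi_{j+t,z_j}(s_j\,\cdot)\to\widehat\psi_{t,v}$ uniformly. By Lemma 4.2 and homogeneity, $v\in\operatorname{spt}\nu$, and suitable multiples of $P(z_j,s_{j+t})^{0,s_j}$ converge to $\nu$. In particular $\nu(\widehat\psi_{t,v})>0$, and so
$$(\pi_{j+t,z_j})^{0,s_j}\to\frac{\widehat\psi_{t,v}\,\nu}{\nu(\widehat\psi_{t,v})}.$$
By Lemma 4.1, the supremum of $a_{j+t}$ on $\overline B_{18s_j}$ tends to $0$. Therefore $\sigma_{t+1}=\widehat H_t\sigma_t$, where
$$\widehat H_t\sigma=\Big(1-\sum_v\widehat\psi_{t,v}\Big)\sigma+\sum_v\frac{\sigma(\widehat\psi_{t,v})}{\nu(\widehat\psi_{t,v})}\,\widehat\psi_{t,v}\,\nu .$$

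**Step 2: contraction.** Since $0\in A_{j+t}$ for large $j$, there is $v_t\in\widehat Z_t$ with $|v_t|\le\theta^t$. On $\overline B_{\theta^t}$ we thus have $\sum_v\widehat\psi_{t,v}=1$ and $\widehat\psi_{t,v_t}\ge1/N$. On this ball, therefore,
$$\sigma_{t+1}=h_{t+1}\nu,\qquad h_{t+1}=\sum_vc_{t,v}\widehat\psi_{t,v},\qquad c_{t,v}=\frac{\sigma_t(\widehat\psi_{t,v})}{\nu(\widehat\psi_{t,v})}.$$
Each value of $h_{t+1}$ there is a convex combination of the $c_{t,v}$ with $|v|\le4\theta^t$. In it, $c_{t,v_t}$ has weight at least $1/N$.

For $t=0$ and $|v|\le4$ we have
$$c_{0,v}\le C_0:=\frac N{\min\{\nu(B(w,2)):\ w\in\operatorname{spt}\nu,\ |w|\le4\}},\qquad c_{0,v_0}\ge\frac{\sigma_0(\overline B_1)}{N\nu(B_4)}.$$
The minimum is positive by compactness and lower semicontinuity. So on $B_1$ the function $h_1$ takes values in
$$I_1=[c\,\sigma_0(\overline B_1),\,C_0],\qquad c=\frac1{N^2\nu(B_4)}.$$

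Suppose that $t\ge1$ and that $h_t$ takes values in an interval $I_t$ on $B_{\theta^{t-1}}=B_{100\theta^t}$. If $|v|\le4\theta^t$, then $\widehat\psi_{t,v}$ is supported in $\overline B_{7\theta^t}$, so $c_{t,v}\in I_t$. Hence on $B_{\theta^t}$ the function $h_{t+1}$ takes values in
$$I_{t+1}:=\tfrac1Nc_{t,v_t}+\kappa I_t\subset I_t.$$
Write $I_t=[p_t,q_t]$. Then $q_t-p_t\le C_0\kappa^{t-1}$, and $p_t\nu\le\sigma_t\le q_t\nu$ on $B_{100\theta^t}$.

**Step 3: later times.** Each $\widehat H_i$ is positive, fixes $\nu$, and moves mass by at most $6\theta^i$. So the last inequalities persist for all finite $t'\ge t$ on $B_{90\theta^t}$. They then pass to the limit $\sigma_\infty$. ∎

To use the lemma, we must rule out that $B_{s_j}$ carries a vanishing fraction of the $\mu_j$-mass of $B_{10s_j}$.

**Lemma 5.3.** *We have $b:=\inf_j\mu_j(B_{s_j})/\mu_j(B_{10s_j})>0$.*

*Proof.* Consider the positive numbers
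$$u_j=\frac{\mu_j(B_{s_j})}{\nu(B_{s_j})},\qquad U_j=\frac{\mu_j(B_{10s_j})}{\nu(B_{10s_j})}.$$
It suffices to bound $U_j/u_j$. Fix $t\ge1$.

First let $\omega_j$ be the normalized restriction of $\mu_j$ to $B_{s_j}$. Then $\sigma_0(\overline B_1)=1$, and $\mu_{j+t}\ge\mu_j(B_{s_j})\,\omega_j[t]$ by positivity. Lemma 5.2, applied along arbitrary subsequences, gives
$$\liminf_j\frac{u_{j+t}}{u_j}\ge c\,\nu(B_1). \tag{5.2}$$

Next let $\omega_j$ be the normalized restriction of $\mu_j$ to $B_{10s_j}$. Mass from outside this ball never reaches $B_{2s_j}$. Hence
$$\mu_{j+t'}=\mu_j(B_{10s_j})\,\omega_j[t']\quad\text{on }B_{2s_j},\qquad0\le t'\le\infty. \tag{5.3}$$
Along a subsequence given by Lemma 5.2, both $u_{j+t}/U_j$ and $U_{j+t}/U_j$ therefore converge to points of $\nu(B_{10})[p_t,q_t]$. So
$$\limsup_j\frac{|U_{j+t}-u_{j+t}|}{U_j}\le C\nu(B_{10})\,\kappa^t. \tag{5.4}$$

The bound in (5.2) is independent of $t$. If we fix $t$ large enough, (5.2) and (5.4) give
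$$\frac{U_{j+t}}{u_{j+t}}\le1+\frac12\,\frac{U_j}{u_j}\qquad\text{for all large }j.$$
Thus $U_j/u_j$ is bounded. ∎

We now prove that $\mu_{0,r}\to\nu$. Fix $R\ge1$, a function $0\le\varphi\in C_c(B_R)$, and $t\ge1$. Given $r_i\to0$, choose $j=j(i)$ with
$$\theta^{t+1}<Rr_i/s_j\le\theta^t.$$
Apply Lemma 5.2 to the measures $\omega_j$ in (5.3), and pass to a further subsequence with $r_i/s_j\to\rho>0$. By Lemma 5.3, $p_t\ge cb$. By (5.3) with $t'=\infty$,
$$\frac{\mu^{0,r_i}(\varphi)}{\mu_j(B_{10s_j})}\longrightarrow\sigma_\infty\big(\varphi(\cdot/\rho)\big)\in\rho^\alpha\nu(\varphi)\,[p_t,q_t].$$
The same holds with $\chi$ in place of $\varphi$.

It follows that $0\in\operatorname{spt}\mu$. It also follows that every limit point of $\mu_{0,r}(\varphi)$ differs from $\nu(\varphi)$ by a factor of at most $1+C\kappa^t/(cb)$. Letting $t\to\infty$ proves the convergence.

### No Dirac blow-ups outside $E$

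Let $x\in\operatorname{spt}\mu\setminus E$. By Lemma 4.1 there is $a\in(0,\frac12]$ such that, for infinitely many $j$, we have $a_j\ge a$ on $B=B(x,s_j/10)$. For such $j$, put $e=s_je_1$ and write $\mu_{j+1}=L_j\tau$ with $\tau\ge0$. Then
$$\mu_{j+1}(B)\le\tau(B)+\tau(B-e),$$
$$\mu_{j+1}(B+e)\ge a\,\tau(B),\qquad\mu_{j+1}(B-e)\ge\tfrac12\tau(B-e).$$
Thus $\mu_{j+1}\big((B+e)\cup(B-e)\big)\ge a\,\mu_{j+1}(B)$. Since $\mu$ is $0.08s_j$-close to $\mu_{j+1}$, we obtain
$$\mu\big(B(x,2s_j)\setminus B(x,s_j/2)\big)\ge a\,\mu\big(B(x,s_j/50)\big).$$
This excludes $\mu_{x,r}\to\delta_0$, and Proposition 5.1 is proved. ∎

## 6. Destroying uniqueness outside $E$

We now modify the measure $\mu$ of Proposition 5.1 at a sparse sequence of scales. The modifications are chosen to maximize a quantity that vanishes on homogeneous measures.

### A polynomial that detects non-homogeneity

Let $(\zeta_l)$ be $C^1$-dense in the unit ball of $C^1_c(B_2)$. For a finite signed measure $\sigma$ on $B_2$, define a linear map $A_\sigma:\mathbb R^n\times\mathbb R\times\mathbb R\to\ell^2$ by
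$$A_\sigma(v,t,\beta)=\Big(2^{-l}\int\big[(v+ty)\cdot\nabla\zeta_l(y)+\beta\zeta_l(y)\big]\,d\sigma(y)\Big)_{l\ge1}.$$
Put $\Psi(\sigma)=\det(A_\sigma^*A_\sigma)\ge0$.

The function $\Psi$ is a homogeneous polynomial in $\sigma$ of degree $2n+4$. It is continuous along sequences of bounded mass that converge in duality with $C_c(B_2)$. It vanishes exactly when $A_\sigma$ has a nontrivial kernel.

If $\nu$ is conical with exponent $\alpha$, differentiating $\nu^{0,t}=t^\alpha\nu$ at $t=1$ gives $\int(y\cdot\nabla\zeta+\alpha\zeta)\,d\nu=0$ for all $\zeta\in C^1_c$. So $(v,1,\alpha)$ lies in the kernel of $A_\sigma$ for $\sigma=\nu^{v,1}\llcorner B_2$. Hence
$$\Psi(\nu^{v,1}\llcorner B_2)=0\qquad\text{for all }v\in\mathbb R^n. \tag{6.1}$$

**Lemma 6.1.** *Let $\sigma$ be a finite positive measure on $B_2$ whose support contains two distinct points $p,q\in B_2$. For every $a>0$ there is $g\in C_c(B_2)$ with*
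$$\|g\|_\infty<a,\qquad\sigma(g)=0,\qquad\Psi((1+g)\sigma)>0.$$

*Proof.* Suppose not, and let $g\in C_c(B_2)$ satisfy $\sigma(g)=0$. The polynomial $s\mapsto\Psi(\sigma+sg\sigma)$ vanishes near $0$. So its coefficient of $s^{2n+4}$, which is $\Psi(g\sigma)$, is zero.

Taking for $g$ differences of normalized bumps concentrating at $p$ and $q$, we get $\Psi(\delta_p-\delta_q)=0$. But a vector $(v,t,\beta)$ in the kernel of $A_{\delta_p-\delta_q}$ satisfies $\beta=0$ and $v+tp=v+tq=0$. It is therefore zero, a contradiction. ∎

### The modification

We construct probability measures $\lambda_j=G_j\mu$, with $G_j$ positive and continuous, starting from $G_0=1$ and $r_0=1$.

Given $G_{j-1}$, choose $0<r_j<\min\{j^{-4},r_{j-1}/j\}$ so small that
$$\operatorname{osc}_{B(x,j^2r_j)}\log G_{j-1}\le1/j\qquad\text{for all }|x|\le j. \tag{6.2}$$

Next choose a $4r_j$-separated set $Y_j\subset\operatorname{spt}\mu$ such that for every $x\in\operatorname{spt}\mu$ there is $w\in Y_j$ with
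$$|w-x|<4r_j,\qquad\lambda_{j-1}(B(w,r_j))\ge\tfrac12\lambda_{j-1}(B(x,r_j)). \tag{6.3}$$
To obtain it, sort the points into the classes $2^{-q-1}<\lambda_{j-1}(B(x,r_j))\le2^{-q}$. For $q=0,1,\dots$ in turn, add a maximal subset of class $q$ that keeps the set separated.

For $w\in Y_j$, let $\sigma_{j,w}$ be the probability measure proportional to $\lambda_{j-1}^{w,r_j}\llcorner B_2$. Call $g\in C_c(B_2)$ *admissible* if
$$\|g\|_\infty\le a_j(w)\quad\text{and}\quad\sigma_{j,w}(g)=0.$$
Choose an admissible $g_{j,w}$ for which $\Psi((1+g)\sigma_{j,w})$ is within $1/j$ of its supremum over admissible $g$. Set
$$f_j(y)=1+\sum_{w\in Y_j}g_{j,w}\Big(\frac{y-w}{r_j}\Big),\qquad G_j=f_jG_{j-1}.$$

The balls $B(w,2r_j)$ are disjoint, so $f_j$ is continuous and $\frac12\le f_j\le\frac32$. The mass of each ball is unchanged, so $\lambda_j$ is $4r_j$-close to $\lambda_{j-1}$. Hence $\lambda_j$ converges to a probability measure $\lambda$ that is $8r_{j+1}$-close to $\lambda_j$. Also $\operatorname{spt}\lambda\subset\operatorname{spt}\mu$.

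For small $r$, define $j=j(r)$ by
$$(j+1)r_{j+1}<r\le jr_j.$$
Note that $j(r_i)=i$. Since $8r_{j+1}/r\to0$ as $r\to0$, for $x\in\operatorname{spt}\mu$ and conical $\nu$ we have
$$\lambda_{x,r}\to\nu\quad\Longleftrightarrow\quad(\lambda_{j(r)})_{x,r}\to\nu. \tag{6.4}$$

### The blow-ups on $E$ are unchanged

Let $x\in E$ and $j=j(r)$. On the ball $B(x,jr)\subset B(x,j^2r_j)$ we have
$$|f_j-1|\le a_j(x)+j(j^2+2)r_j\to0.$$
Together with (6.2), this shows that $G_j/G_j(x)\to1$ uniformly on $B(x,jr)$. Hence $(\lambda_{j(r)})_{x,r}\to\nu_x$, and (6.4) gives $\lambda_{x,r}\to\nu_x$.

### There is no unique blow-up outside $E$

Suppose that $x\in\operatorname{spt}\lambda\setminus E$ and $\lambda_{x,r}\to\nu$. Then $\nu$ is conical, and $(\lambda_{j(r)})_{x,r}\to\nu$ by (6.4).

We first show that $\nu$ has no atoms. For small $r$, the function $G_j$ varies by a factor of at most $9$ on $B(x,jr)$. So $\mu_{x,r}\le9(\lambda_j)_{x,r}$ on $B_j$. If $\nu=\delta_0$, this would force $\mu_{x,r}\to\delta_0$, contrary to Proposition 5.1. Hence $\nu\ne\delta_0$, and its exponent is positive. By homogeneity, $\nu$ has no atom at $0$, and an atom elsewhere would produce uncountably many atoms.

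Since $x\notin E$, there is $a>0$ with $a_j(x)\ge2a$ along a subsequence. Take $w_j\in Y_j$ as in (6.3). Then $a_j(w_j)\ge a$ for large $j$ in the subsequence. Write
$$\sigma_j=\sigma_{j,w_j},\qquad\sigma'_j=(1+g_{j,w_j})\sigma_j,\qquad v_j=(w_j-x)/r_j.$$
Pass to a further subsequence with $v_j\to v$, and with $\sigma_j\to\sigma$ and $\sigma_j'\to\sigma'$ in duality with $C_c(B_2)$.

By (6.3) and $\frac12\le f_j\le\frac32$,
$$(\lambda_j)_{x,r_j}\big(B(v_j,1)\big)\ge\tfrac16 .$$
Since $(\lambda_j)_{x,r_j}\to\nu$, we get $\nu(\overline B(v,1))\ge\frac16$. The masses $(\lambda_j)_{x,r_j}(B(v_j,2))$ are also bounded above and bounded away from zero.

Now $\sigma_j'$ is the normalized restriction of $((\lambda_j)_{x,r_j})^{v_j,1}$ to $B_2$. So $\sigma'$ is a positive multiple of $\nu^{v,1}\llcorner B_2$, and it is nonzero and has no atoms. By (6.1),
$$\Psi(\sigma'_j)\to\Psi(\sigma')=0. \tag{6.5}$$

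On the other hand, $\sigma\ge\frac23\sigma'$, so Lemma 6.1 applies to $\sigma$ and $a$. Let $g$ be the function it provides. Fix $\zeta\in C_c(B_2)$ with $\sigma(\zeta)\ne0$, and put
$$\widetilde g_j=g-\frac{\sigma_j(g)}{\sigma_j(\zeta)}\,\zeta .$$
Then $\sigma_j(\widetilde g_j)=0$ and $\widetilde g_j\to g$ uniformly, so $\widetilde g_j$ is admissible for large $j$. By the choice of $g_{j,w_j}$,
$$\Psi(\sigma_j')\ge\Psi\big((1+\widetilde g_j)\sigma_j\big)-\frac1j\longrightarrow\Psi\big((1+g)\sigma\big)>0.$$
This contradicts (6.5).

Thus $S_\lambda=E$, and $\lambda$ has the prescribed blow-ups. This proves Theorem C, and with it Theorem B. ∎
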